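\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

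\title{Seshadri constants and a characterization of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10 (primary), 14C20, 14J45, 14E30 (secondary)}

\begin{document}

\begin{abstract}
We prove that a normal affine variety of dimension $n$ with torsion canonical class is the affine space if and only if it has a compactification whose log anticanonical divisor has Seshadri constant greater than $n-\frac12$. The singularities are arbitrary, and the constant is optimal for every $n\ge2$. As an application, we extend Zhuang's birational boundedness theorem to rationally connected varieties whose anticanonical Seshadri constant exceeds $n-\frac32$ by a fixed amount.
\end{abstract}

\maketitle

\section{Introduction}

Varieties are defined over $\bC$ unless another field is specified.

Seshadri constants, which are due to Demailly \cite{Dem}, measure how many jets the multiples of a divisor generate. We use the following version, which makes sense for every divisor.

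\begin{defn}
Let $X$ be a normal projective variety. For a linear system $\cM$ on $X$, let $s(\cM)$ be the largest integer $s$ such that $\cM$ generates $s$-jets at a general point. The \emph{moving Seshadri constant} of a Weil $\bQ$-divisor $L$ is
\[
\epsilon_m(L)=\limsup_{k\to\infty}\frac{s(|kL|)}{k}.
\]
If $L$ is ample, this is the usual Seshadri constant $\epsilon(L)$ of $L$ at a very general point.
\end{defn}

A large anticanonical Seshadri constant singles out the projective space. This was proved by Bauer and Szemberg for smooth Fano varieties, by Liu and Zhuang for klt Fano varieties, and by Zhuang in general.

\begin{thm}[\cite{BS,LZ,Zhu}]\label{thm:Pn}
A normal projective variety $X$ of dimension $n$ with $\epsilon_m(-K_X)>n$ is isomorphic to $\bP^n$.
\end{thm}

Zhuang also proved that the varieties with $\epsilon_m(-K_X)>n-1$ are rationally connected and birationally bounded.

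Our main goal is to find the counterpart of Theorem \ref{thm:Pn} for the affine space. The affine plane has classical topological and algebraic characterizations \cite{Ram,Miy}. In arbitrary dimension $\bA^n$ is much harder to recognize. Known criteria use, for instance, the automorphism group \cite{CRX} or a log smooth compactification with ample log tangent bundle \cite{CZ}. Given an affine variety $U=X\setminus D$, where $X$ is projective and $D$ is a reduced divisor, we look instead at the single number $\epsilon_m(-K_X-D)$. The closest earlier result is \cite[Lemma 5.6]{Zhu}: a non-klt pair whose log anticanonical divisor is nef with Seshadri constant at least $n$ is a crepant modification of $\bP^n$ with a hyperplane. Below $n$ this rigidity disappears at once.

\begin{expl}\label{exa:intro}
For every $\eta>0$ there are compactifications $(X,D)$ of $\bA^n$ with $\epsilon(-K_X-D)>n-\eta$ in which $D$ is a cone over any prescribed smooth hypersurface of $\bP^{n-1}$ (Example \ref{exa:moduli}). On the other hand, let
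\[
X=(uv=z^2-x_0^6)\subseteq\bP(1,2,4,3,2^{n-2}),\qquad D=(x_0=0).
\]
Then $\epsilon(-K_X-D)=n-\frac12$, and $X\setminus D$ is the product of $\bA^{n-2}$ with a smooth affine quadric surface. It has trivial canonical class but is not an affine space (Example \ref{exa:sharp}).
\end{expl}

Thus $n-\frac12$ is the lowest threshold one can hope for, and above it one has to identify $U$ without knowing $X$. Our main theorem does this.

\begin{thm}\label{main:affine}
Let $X$ be a normal projective variety of dimension $n\ge1$ and $D$ a reduced divisor such that $U=X\setminus D$ is affine and $K_U$ is torsion in the class group of $U$. If
\[
\epsilon_m(-K_X-D)>n-\tfrac12,
\]
then $U\cong\bA^n$.
\end{thm}

Conversely, $\bP^n$ with a hyperplane satisfies the hypotheses, so the theorem characterizes the affine space. Nothing is assumed about the singularities or the topology of $U$, nor about the singularities at infinity. The condition on $K_U$ holds, for example, if $U$ is factorial or if $\mathrm{Cl}(X)_\bQ$ has rank one. For $n\ge3$ the constant remains optimal among smooth factorial $U$.

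If we drop both conditions on $U$, we still find an affine space up to codimension two. This applies in particular to the non-lc Fano varieties with Seshadri constant close to $n$ constructed in \cite[Theorem 1.8]{Zhu}.

\begin{thm}\label{main:nonklt}
Let $\Delta$ be an effective $\bQ$-divisor on a normal projective variety $X$ of dimension $n$ with $\epsilon_m(-K_X-\Delta)>n-\frac12$. Assume that $\lfloor\Delta\rfloor\neq0$, or that $K_X+\Delta$ is $\bQ$-Cartier and $(X,\Delta)$ is not klt. Then $X\setminus\Supp\lfloor\Delta\rfloor$ has an open subset isomorphic to the complement of a closed subset of codimension at least two in $\bA^n$.
\end{thm}

Our construction of coordinates needs no extension of the ground field, so we can apply it to generic fibers. This gives two results on the anticanonical divisor itself. Both reach below the value $n-1$ considered in \cite{Zhu}.

\begin{thm}\label{main:mrc}
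Let $X$ be a normal projective variety and $Z$ the base of the maximal rationally connected fibration of a resolution of $X$. Assume that $\dim Z>0$ and $r=\dim X-\dim Z>0$. Then $\epsilon_m(-K_X)\le r$. If $\epsilon_m(-K_X)>r-\frac12$, then $X$ is birational to $Z\times\bP^r$.
\end{thm}

\begin{thm}\label{main:bdd}
Fix $n\ge2$ and $\eta>0$. The rationally connected normal projective varieties $X$ of dimension $n$ with $\epsilon_m(-K_X)>n-\frac32+\eta$ are birationally bounded. Every other normal projective $n$-fold satisfying this inequality is birational to the product of a curve with $\bP^{n-1}$.
\end{thm}

We do not claim that the constants in the last two theorems are optimal. We also do not settle Zhuang's question \cite[Question 8.3]{Zhu} of whether $\epsilon_m(-K_X)>n-1$ implies rationality.

\subsection*{Outline}
After the preliminaries in \S\ref{sec:prelim}, we treat in \S\ref{sec:taylor} the case where $X$ is a klt Fano variety and $-K_X$ is proportional to $D$. We show that, in suitable coordinates at a point $x\in U$, the Taylor series of every regular function terminates. For this we degenerate $U$ to its tangent space at $x$. The limit of $X$ may be non-normal at infinity, and we measure this by a conductor exponent $c$. The limit also assigns a weight $w(p)$ to each polynomial $p$ on the tangent space. We prove that a nonzero term $g_j$ of degree $j$ in the Taylor series of a function $g$ satisfies
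\[
j(a_1-b+c)\le w(g_j)\le\deg g+j(b+c),
\]
where $\deg g$ is the pole order of $g$, and $a_1,b$ are invariants of the limit. The unknown $c$ cancels, and the bound on the Seshadri constant gives $a_1>2b$. Hence $j$ is bounded.

The degeneration comes from the filtration used by Fujita \cite{Fuj} to bound volumes. The conductor is controlled by the usual extension argument for adjoint ideals \cite{EL}, and the upper bound uses dilatations in the spirit of N\'eron smoothening and Elkik's lifting theorem \cite{Elk}.

In \S\ref{sec:affine} we use the minimal model program to deduce Theorems \ref{main:affine} and \ref{main:nonklt}. Theorems \ref{main:mrc} and \ref{main:bdd} are proved in \S\ref{sec:bdd}, and \S\ref{sec:example} contains examples and questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We follow \cite{KM} for singularities of pairs, and use the minimal model program (MMP) as established in \cite{BCHM}. Let $\cM$ be a mobile linear system. The discrepancies of $(X,\Delta+\lambda\cM)$ are computed on log resolutions on which the strict transform of $\cM$ is free. This pair is klt if and only if it is so after replacing $\cM$ by the average of sufficiently many general members.

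The letter $\Bbbk$ denotes a finitely generated extension of $\bC$. Varieties over $\Bbbk$ are geometrically integral. They are generic fibers of morphisms of complex varieties, and the MMP over $\Bbbk$ is obtained from the relative MMP over an open subset of the base. Note that $\overline\Bbbk\cong\bC$ as abstract fields, and that $\epsilon_m$ is unchanged by field extensions.

\subsection{Moving Seshadri constants}
The number $\epsilon_m(L)$ does not decrease if we add an effective divisor to $L$, push it forward by a birational contraction, or restrict it to a general fiber of a fibration. A terminal modification of $X$ has the same $\epsilon_m(-K_X)$ as $X$. See \cite[\S3]{Zhu} for these facts.

\begin{lem}\label{lem:atmost}
If $D\ne0$ is an effective Weil divisor on a normal projective variety $F$ of dimension $r$, then $\epsilon_m(-K_F-D)\le r$.
\end{lem}

\begin{proof}
Otherwise $F\cong\bP^r$ by Theorem \ref{thm:Pn}, and then $-K_F-D$ has degree at most $r$.
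\end{proof}

\subsection{Forms and valuations}
A \emph{$\bQ$-form} $\omega$ is a formal root of a nonzero rational pluricanonical form. It has a divisor $\divi\omega$ on every normal model of the function field. For a divisorial valuation $v=\lambda\ord_E$ we put
\[
A_\omega(v)=\lambda(1+\ord_E\omega),
\]
so that $A_{h\omega}(v)=v(h)+A_\omega(v)$. A nonzero top form $\omega=\bigwedge_i dh_i/h_i$ is called \emph{logarithmic}. It has at most simple poles on every model, hence $A_\omega(v)\ge0$ for all $v$.

\subsection{Fibrations over curves}

\begin{lem}\label{lem:cbf}
Let $g:Y\to C$ be a morphism with connected fibers from a normal projective variety onto a smooth curve. Let $\Theta\ge0$ be a $\bQ$-divisor such that $K_Y+\Theta\sim_\bQ g^*(K_C+P)$ and $(Y,\Theta)$ is klt over the generic point of $C$. If $\Theta\ge\beta g^*p$ for a point $p\in C$, then $\beta\le\deg P$.
\end{lem}

\begin{proof}
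By the canonical bundle formula \cite[Theorem 8.5.1]{Kol}, $P$ is $\bQ$-linearly equivalent to the sum of a discriminant part and a moduli part of nonnegative degree. The discriminant part is effective and has coefficient at least $\beta$ at $p$.
\end{proof}

\section{Termination of Taylor series}\label{sec:taylor}

In this section we prove the following statement, which also produces the coordinates.

\begin{thm}\label{thm:core}
Let $X$ be a klt projective variety of dimension $n$ over $\Bbbk$, and $D$ a reduced ample $\bQ$-Cartier divisor with $-(K_X+D)\sim_\bQ\kappa D$ for some $\kappa>0$. Assume that $\epsilon=\epsilon(-K_X-D)>n-\frac12$. Let $R=\cO(X\setminus D)$, and for $g\in R$ let $\deg g$ be the largest pole order of $g$ along a component of $D$.

Choose $f_1,\dots,f_n\in R$ successively, with $f_i$ of least degree among the elements transcendental over $\Bbbk(f_1,\dots,f_{i-1})$. Then $R=\Bbbk[f_1,\dots,f_n]$.
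\end{thm}

If $n=1$, then $X$ is a conic and $D$ is a rational point, so we assume $n\ge2$. By the choice of the $f_i$, for every $g\in R$,
\begin{equation}\label{eq:greedy}
\partial g/\partial f_i=0\quad\text{whenever }\deg f_i>\deg g.
\end{equation}
This property is preserved by field extensions, and it is all that the proof uses about the transcendence basis $f_i$. We may therefore assume that $\Bbbk=\bC$.

Let $U=X\setminus D$ and fix a very general point $x\in U$. Then $U$ is smooth at $x$, the $f_i-f_i(x)$ are local coordinates, and $-(K_X+D)$ has Seshadri constant $\epsilon$ at $x$. We write $\bC[z]$ for the ring of polynomials on $T_xU$.

\subsection{Degeneration to the tangent space}
Let
\[
\cR=\bigoplus_{k,m\in\bZ}\{g\in R\mid\deg g\le k,\ \ord_xg\ge m\}\cdot t^k\sigma^{-m}\subseteq R[t^{\pm1},\sigma^{\pm1}].
\]
If $\widehat X$ is the blowup of $x$, with exceptional divisor $E$, then $\cR=\bigoplus H^0(\widehat X,kD-mE)$. Since $\epsilon(-K_X,x)>n-1$, the variety $\widehat X$ is klt Fano. Thus $\cR$ is finitely generated, by \cite[Corollary 1.3.2]{BCHM} applied to a small $\bQ$-factorial modification.

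Let $B=\cR/\sigma\cR$. We denote reduction modulo $\sigma$ by a bar. Sending $gt^k\sigma^{-m}$ to $t^k$ times the degree $m$ term of $g$ at $x$ identifies $B$ with a subring of $\bC[t,z]$, and $B[t^{-1}]=\bC[t^{\pm1},z]$. Let $\tB$ be the normalization of $B$. The letter $\nu$ will always denote the valuation of a component of $(t=0)\subseteq\Spec\tB$, and $\cO_\nu$ its valuation ring.

Multiplying $\deg$ and $\kappa$ by a positive integer $e$ amounts to adjoining $t^{1/e}$ to $\cR$ and $B$. We do this for a sufficiently divisible $e$ and keep the same notation. Then $\kappa\in\bZ$, and by Abhyankar's lemma $t$ is a uniformizer of every $\cO_\nu$.

For $0\ne p\in\bC[z]$, define its \emph{weight} by
\[
w(p)=\min\{k\in\bZ\mid t^kp\in\tB\}=\max_\nu(-\nu(p)).
\]
Put $a=\kappa/\epsilon$. For any fixed rational ratio $k/m>a$ and sufficiently divisible $k$, the functions of degree at most $k$ generate $m$-jets at $x$. Hence $t^k\ell^m\in B$ for every linear form $\ell$, and so $w(\ell)\le a$. Choose a basis $z_1,\dots,z_n$ of linear forms such that $z_1$ has the least weight among all nonzero linear forms. Set
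\[
a_i=w(z_i),\qquad b=a_1+\dots+a_n-\kappa.
\]
Then $b\le a_1+(n-1-\epsilon)a<a_1-\frac a2\le\frac{a_1}2$, that is,
\begin{equation}\label{eq:half}
a_1-2b>0.
\end{equation}

\subsection{The conductor}
Let $dz=dz_1\wedge\dots\wedge dz_n$ and $\omega_0=t^\kappa\,dt\wedge dz$. Let $\fc$ be the set of $h\in\bC(t,z)$ such that $h\omega_0$ is regular on a resolution of $\Spec B$. This is a $\tB$-module which does not depend on the resolution.

\begin{lem}\label{lem:conductor}
We have $\fc\subseteq B$.
\end{lem}

\begin{proof}
Let $\Omega$ be a $\bQ$-form on $X$ with $\divi\Omega=-(1+\kappa/e)D$, and put
\[
\omega=t^\kappa\sigma^{-n}\,dt\wedge d\sigma\wedge\Omega.
\]
The ring $\cR$ is the subring of $R[t^{\pm1},\sigma^{\pm1}]$ on which the monomial valuations
\[
v_0(gt^k\sigma^{-m})=\ord_xg-m,\qquad v_i(gt^k\sigma^{-m})=e\ord_{D_i}g+k
\]
are nonnegative, where the $D_i$ are the components of $D$. Thus $\cR$ is normal, and every prime divisor of $\Spec\cR$ contained in $(t\sigma=0)$ is given by one of these valuations. We compute
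\[
A_\omega(v_0)=n+(1-n)=1,\qquad A_\omega(v_i)=-\kappa+(\kappa+1)=1.
\]
It follows that $\divi\omega=0$ on $\Spec\cR$.

Let $\cY\to\Spec\cR$ be a log resolution and $S\subseteq\cY$ the strict transform of $(\sigma=0)=\Spec B$. The $\bQ$-divisor $\Xi=\divi_\cY(\omega/\sigma)+S$ is exceptional. Writing local coordinates at $x$ as $\sigma z_i$, we see that the residue of $\omega/\sigma$ along $S$ is a nonzero constant multiple of $\omega_0$. So $\Xi|_S=\divi_S\omega_0$.

We have $\lceil\Xi\rceil-S\sim_\bQ K_\cY+(\lceil\Xi\rceil-\Xi)$, and $\Spec\cR$ is affine. Relative Kawamata--Viehweg vanishing gives $H^1(\cY,\lceil\Xi\rceil-S)=0$. Therefore
\[
H^0(\cY,\lceil\Xi\rceil)\longrightarrow H^0(S,\divi_S\omega_0)=\fc
\]
is surjective. The source is contained in $\cR$ because $\Xi$ is exceptional.
\end{proof}

As $\omega_0$ is regular where $t\neq0$, there is a least integer $c$ with $t^c\in\fc$. Put $c_\nu=-\ord_\nu\omega_0$. A resolution is an isomorphism over the codimension one points of $\Spec\tB$, so
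\[
\fc\,\cO_\nu=t^{c_\nu}\cO_\nu,\qquad 0\le c_\nu\le c.
\]

\subsection{A lower bound for weights}

\begin{lem}\label{lem:lower}
Let $p\in\bC[z]$ be a nonzero homogeneous polynomial of degree $j$.
\begin{enumerate}
\item We have $w(p)\ge j(a_1-b+c)$.
\item If $p$ is a quadratic form of rank at least two, then $w(p)\ge\kappa-(n-2)a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta=\frac{dt}t\wedge dz$. By the minimality of $c$, the form $t^{c-1}\omega_0=t^{c+\kappa}\theta$ has a pole along a prime divisor on a resolution of $\Spec B$. This divisor lies over $(t=0)$. Let $\mu$ be its valuation, scaled so that $\mu(t)=1$. Then $A_\theta(\mu)\le-(c+\kappa)$. Since $\mu\ge0$ on $\tB$, we also have $\mu\ge-w$ on $\bC[z]$.

Suppose that $\partial p/\partial z_i\ne0$. The form
\[
\frac{\partial p/\partial z_i}{p\prod_{l\ne i}z_l}\,\theta=\pm\frac{dt}t\wedge\frac{dp}p\wedge\bigwedge_{l\ne i}\frac{dz_l}{z_l}
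\]
is logarithmic. Hence
\[
\mu(\partial p/\partial z_i)\ge\mu(p)-\sum_{l\ne i}a_l+c+\kappa\ge\mu(p)+(a_1-b+c).
\]
Some $j$-th derivative of $p$ is a nonzero constant. Iterating, we get $0\ge\mu(p)+j(a_1-b+c)$, which proves (1).

For (2), choose linear coordinates with $p=\ell_1\ell_2+q(\ell_3,\dots,\ell_n)$. Up to a constant, $\theta/(p\,\ell_3\cdots\ell_n)$ is the logarithmic form attached to $t,\ell_1,p,\ell_3,\dots,\ell_n$. Thus $w(p)+(n-2)a\ge c+\kappa\ge\kappa$.
\end{proof}

\subsection{An upper bound for Taylor coefficients}
We have $t^{c+a_i}z_i\in t^c\tB\subseteq\fc\subseteq B$. So there is $y_i\in R$, vanishing at $x$ with linear term $z_i$, such that
\begin{equation}\label{eq:yi}
\deg y_i\le c+a_i.
\end{equation}
By \eqref{eq:greedy}, this remains true if we replace $y_i$ by its linear Taylor polynomial in the $f_l-f_l(x)$. We do so, and then $\bC[y_1,\dots,y_n]=\bC[f_1,\dots,f_n]$. For $g\in R$ let $g=\sum_jg_j(y)$ be the Taylor expansion at $x$, where $g_j\in\bC[z]$ is homogeneous of degree $j$.

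\begin{prop}\label{prop:upper}
If $g_j\ne0$, then $w(g_j)\le\deg g+j(b+c)$.
\end{prop}

\begin{proof}
Put $Z_i=y_i/\sigma$, so that $\overline{Z_i}=z_i$. The elements $t,\sigma,Z_1,\dots,Z_n$ form a transcendence basis of the fraction field of $\cR$. Let $\partial$ be the derivation with $\partial\sigma=1$ and $\partial t=\partial Z_i=0$. By the chain rule, $\partial^jg$ lies in the discrete valuation ring $\cR_{(\sigma)}$ and
\begin{equation}\label{eq:taylor}
\overline{\partial^jg}=j!\,g_j(z).
\end{equation}

Fix $\nu$. By a \emph{chart} we mean a pair $(\cA,u)$, where $\cA$ is a local ring essentially of finite type over $\bC$ with $\cR\subseteq\cA\subseteq\cR_{(\sigma)}$, and reduction maps $\cA$ onto $\cO_\nu$ with kernel $u\cA$. Then $\cA$ is regular with parameters $t,u$.

For an integer $r\ge0$, the \emph{$r$-th dilatation} of $(\cA,u)$ is the localization of $\cA[u/t^r]$ at $(t,u/t^r)$. It is again a chart, with parameter $u/t^r$. If $F\in\cA$ and $\nu(\overline F)\ge r$, then $F\in(t^r,u)$. So $F/t^r$ lies in the dilatation, and it is a unit there if $\nu(\overline F)=r$.

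We will construct a chart that is preserved by $t^{b+c}\partial$.

\medskip\noindent\emph{Step 1: a first chart.}
Choose $h\in\fc$ with $\nu(h)=c_\nu$, and a lift $H\in\cR$ of $h$. Let
\[
\Lambda=\{G/H\mid G\in\cR,\ \overline G\in h\tB\},\qquad u=\sigma/H^2.
\]
Then $\Lambda$ is a finite $\cR$-module containing $\cR$. Since $h\tB\subseteq B$ by Lemma \ref{lem:conductor}, reduction maps $\Lambda$ onto $\tB$. The kernel is $uH\cR$.

Given $G/H,G'/H\in\Lambda$, we can choose $G''/H\in\Lambda$ whose reduction is the product of their reductions. Then $GG'-HG''\in\sigma\cR$. This shows that $\Lambda\cdot\Lambda\subseteq\Lambda+u\cR$. The finitely generated algebra $\cA'=\cR[\Lambda,u]$ therefore satisfies $\cA'=\Lambda+u\cA'$, and $\cA'/u\cA'=\tB$. Localizing at the preimage of the prime ideal of $\nu$, we obtain a chart $(\cA_0,u)$.

We claim that $F/H\in\cA_0$ whenever $F\in\cR$ and $\nu(\overline F)\ge c_\nu$. Write $\overline F/h=\beta/\beta'$ with $\beta,\beta'\in\tB$ and $\nu(\beta')=0$. Lift $\beta,\beta'$ to $G/H,G'/H\in\Lambda$. Then $FG'-HG\in\sigma\cR$, so
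\[
\frac FH\cdot\frac{G'}H\in\frac GH+u\cR.
\]
As $G'/H$ is a unit of $\cA_0$, the claim follows.

\medskip\noindent\emph{Step 2: a chart containing the coordinates.}
Put $\zeta_i=t^{a_i}Z_i$. Then $\nu(\overline{\zeta_i})\ge0$, and $t^c\zeta_i\in\cR$ by \eqref{eq:yi}. By the claim, $t^c/H$ and $t^c\zeta_i/H$ belong to $\cA_0$. Their reductions have valuation at least $r=c-c_\nu$, with equality for the first.

Let $\cA_1$ be the $r$-th dilatation of $\cA_0$. Then $t^{c_\nu}/H$ is a unit of $\cA_1$, and $\zeta_i\in\cA_1$. The parameter $u/t^r$ is a unit multiple of
\[
\tau=\sigma/t^{c+c_\nu}.
\]
So $(\cA_1,\tau)$ is a chart.

\medskip\noindent\emph{Step 3: the Jacobian.}
Lift a transcendence basis of the residue field of $\cA_1$ to $\xi_1,\dots,\xi_n\in\cA_1$. Then $dt,d\tau,d\xi_1,\dots,d\xi_n$ is a basis of $\Omega_{\cA_1/\bC}$. Let $J=\det(\partial\zeta_i/\partial\xi_l)\in\cA_1$, computed in this basis. On $\Spec\cO_\nu$ we have
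\[
\overline J\,dt\wedge d\overline{\xi_1}\wedge\dots\wedge d\overline{\xi_n}
=dt\wedge d\overline{\zeta_1}\wedge\dots\wedge d\overline{\zeta_n}
=t^{\sum a_i}dt\wedge dz=t^b\omega_0.
\]
Hence $\nu(\overline J)=b-c_\nu$. In particular this integer is nonnegative.

The derivation $\partial'=t^{c+c_\nu}\partial$ satisfies $\partial't=\partial'\zeta_i=0$ and $\partial'\tau=1$. By Cramer's rule $J\partial'\xi_l\in\cA_1$ for all $l$, so $J\partial'(\cA_1)\subseteq\cA_1$.

Let $\cA_2$ be the $(b-c_\nu)$-th dilatation of $(\cA_1,\tau)$. In it, $J$ is a unit multiple of $t^{b-c_\nu}$. Thus the derivation
\[
\delta=t^{b-c_\nu}\partial'=t^{b+c}\partial
\]
maps $\cA_1$ into $\cA_2$. It also sends the new generator $\tau/t^{b-c_\nu}$ to $1$. Therefore $\delta(\cA_2)\subseteq\cA_2$.

\medskip
Finally, $t^{\deg g}g\in\cR\subseteq\cA_2$. Applying $\delta^j$ and using \eqref{eq:taylor}, we obtain $t^{\deg g+j(b+c)}g_j\in\cO_\nu$. This holds for every $\nu$, which proves the proposition.
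\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $g\in R$. If $g_j\ne0$, then Lemma \ref{lem:lower}(1) and Proposition \ref{prop:upper} give
\[
j(a_1-2b)\le\deg g.
\]
By \eqref{eq:half}, only finitely many $g_j$ are nonzero. So $g\in\bC[y_1,\dots,y_n]=\bC[f_1,\dots,f_n]$.
\end{proof}

To compare different birational models we need one more fact. We return to the original normalization of $\deg$ and $\kappa$; the statement does not depend on it.

\begin{lem}\label{lem:finite}
In the situation of Theorem \ref{thm:core}, assume that $\Bbbk=\bC$ and $n\ge2$. If $h_1,\dots,h_n\in R$ are algebraically independent and have degree less than $\kappa\left(1-\frac{n-2}\epsilon\right)$, then $R$ is integral over $\bC[h_1,\dots,h_n]$.
\end{lem}

\begin{proof}
Let $R'\subseteq R$ be the vector space of functions of degree less than this bound. It contains the constants, and by the choice of the $f_i$ it contains $f_1,\dots,f_n$. Let $g\in R'$. Subtracting its Taylor polynomial of order one at $x$ gives an element of $R'$ that vanishes to order at least two. By Lemma \ref{lem:lower}(2), the Hessian of $g$ in the coordinates $f_i$ has rank at most one at $x$. Since $x$ is very general, this holds everywhere.

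We recall why such a polynomial is the sum of a linear form and a polynomial in one linear form $\ell$. If the Hessian is not zero, the gradient map of $g$ has a curve as its image. At a general point, the kernel of the Hessian is the annihilator of the tangent line to this curve. So it is constant along a general fiber, and the general fibers are unions of hyperplanes. These are disjoint, hence parallel. The kernel of the Hessian is thus constant, as required.

The form $\ell$ is the same, up to scaling, for all nonlinear $g\in R'$, since otherwise the sum of two of them would have a Hessian of rank two. After a linear change of coordinates,
\[
R'\subseteq\bC[f_1]\oplus\bC f_2\oplus\dots\oplus\bC f_n.
\]
By algebraic independence, the span of the $h_i$ projects onto $\bC f_2\oplus\dots\oplus\bC f_n$, and the kernel is spanned by a nonconstant element of $\bC[f_1]$. So $f_1$ is integral over $\bC[h_1,\dots,h_n]$, and then so are $f_2,\dots,f_n$.
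\end{proof}

\section{Characterization of affine space}\label{sec:affine}

We first use the MMP to reach the situation of Theorem \ref{thm:core}. The argument follows the proof of \cite[Lemma 5.6]{Zhu}, but we have to keep track of which divisors are extracted.

\begin{prop}\label{prop:model}
Let $X$ be a normal projective variety of dimension $n$ over $\Bbbk$. Let $\Delta\ge0$ be a $\bQ$-divisor, $\cM$ a mobile linear system and $\lambda>0$ a rational number such that
\[
K_X+\Delta+\lambda\cM\sim_\bQ0,\qquad\lambda s(\cM)>n-\tfrac12.
\]
Assume that $(X,\Delta+\lambda\cM)$ is not klt. Then there is a birational map $X\dashrightarrow Y$ and a reduced divisor $D_Y$ on $Y$ with the following properties.
\begin{enumerate}
\item $(Y,D_Y)$ satisfies the hypotheses of Theorem \ref{thm:core}, and $\epsilon(-K_Y-D_Y)\ge\lambda s(\cM)$. In particular $Y\setminus D_Y\cong\bA^n_\Bbbk$.
\item Every component of $D_Y$ has discrepancy at most $-1$ with respect to $(X,\Delta+\lambda\cM)$.
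\item Every other prime divisor of $Y$ is a divisor on $X$ that is not a component of $\lfloor\Delta\rfloor$.
\end{enumerate}
\end{prop}

\begin{proof}
On a log resolution $W$, write the pullback of $K_X+\Delta+\lambda\cM$ as $K_W+\Gamma+\lambda\cM_W$, where $\cM_W$ is free. Choose a general effective $G\sim_\bQ\lambda\cM_W$ with small coefficients. Let $N\ne0$ be the part of $\Gamma$ with coefficients at least one. Choose $P\ge0$, whose support consists of all exceptional divisors not in $N$, such that $\Gamma-N+P$ has coefficients in $[0,1)$. Put $\Theta=\Gamma-N+P+G$. Then $(W,\Theta)$ is klt and
\[
K_W+\Theta\sim_\bQ P-N.
\]

Let $W'$ be a $\bQ$-factorial minimal model of $(W,\Theta)$ over $X$, and denote pushforwards by primes. By the negativity lemma $N'-P'\ge0$, so $P'=0$. The pair $(W',\Theta'+N')$ is crepant to $(W,\Gamma+G)$, hence is not klt. As $(W',\Theta')$ is klt, we get $N'\ne0$.

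Thus $K_{W'}+\Theta'\sim_\bQ-N'$ is not pseudo-effective. An MMP leads to a Mori fiber space $Y\to Z$ on which the pushforward $N_Y$ of $N'$ is relatively ample. Let $D_Y=\Supp N_Y$. Properties (2) and (3) hold by construction.

Since $D_Y\le N_Y$, the divisor $-(K_Y+D_Y)$ is $\bQ$-linearly equivalent to the sum of $\lambda\cM_Y$ and an effective divisor. So $\epsilon_m(-K_Y-D_Y)\ge\lambda s(\cM)>n-\frac12$. If $\dim Z>0$, restriction to a general geometric fiber contradicts Lemma \ref{lem:atmost}. Therefore $Y$ is a $\bQ$-factorial klt Fano variety of Picard number one, and (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:nonklt}]
For sufficiently large and divisible $m$, write $|-m(K_X+\Delta)|=\cM+\Phi$, where $\Phi$ is the fixed part and $s(\cM)>m(n-\frac12)$. Apply Proposition \ref{prop:model} to $(X,\Delta+\frac1m\Phi+\frac1m\cM)$. By (3), the map $\bA^n\cong Y\setminus D_Y\dashrightarrow X\setminus\Supp\lfloor\Delta\rfloor$ is a local isomorphism at every point of codimension one. So it is an open immersion outside a closed subset of codimension at least two.
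\end{proof}

It remains to show that, in the setting of Theorem \ref{main:affine}, the MMP has not enlarged the ring of regular functions. The threshold $n-\frac12$ is used here a second time.

\begin{proof}[Proof of Theorem \ref{main:affine}]
The case $n=1$ is clear, so let $n\ge2$. Since $U$ is affine, $D\ne0$. Let $\Omega$ be a $\bQ$-form without zeros or poles on $U$. Construct $\cM$ and $(Y,D_Y)$ as in the previous proof, with $\Delta=D$ and with $m$ such that $\Omega^m$ is a pluricanonical form. Let $R=\cO(Y\setminus D_Y)$, which is a polynomial ring, and write $-(K_Y+D_Y)\sim_\bQ\kappa D_Y$.

By Proposition \ref{prop:model}(3), we have $\cO(U)\subseteq R$, and $\Omega$ has no zeros or poles on $Y\setminus D_Y$. As $R$ has only constant units, $\divi_Y\Omega=-(\kappa+1)D_Y$.

The sections of $-m(K_X+D)$ have the form $g\Omega^{-m}$, where $g$ runs through a vector space $V\subseteq\cO(U)$. On a sufficiently high common log resolution $T$ of $X$ and $Y$, define a $\bQ$-divisor $Q$ by
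\[
\ord_EQ=-\frac1m\min_{0\ne g\in V}\ord_Eg.
\]
Then $Q$ has simple normal crossing support, and $V$ defines a free subsystem of $|mQ|$. So $Q$ is nef and big, with Seshadri constant greater than $n-\frac12$ at a general point.

If $E$ is a divisor of $U$, then $\ord_EQ\le0$. The crepant boundary on $T$ of our pair is $-\divi\Omega-Q$. Hence Proposition \ref{prop:model}(2) gives $\ord_EQ\le\kappa$ for every component $E$ of $D_Y$.

Let $r=(n+1)/(n-\frac12)$. The Seshadri constant of $rQ$ exceeds $n+1$. By Kawamata--Viehweg vanishing on the blowup of a general point, $|K_T+\lceil rQ\rceil|$ generates $1$-jets at that point. Its sections are the $h\Omega$ with
\[
\divi h+\divi\Omega+\lceil rQ\rceil\ge0.
\]
Here $\Omega$ is an ordinary top form, since it is a constant multiple of the standard form on $\bA^n$. The bounds on $Q$ show that every such $h$ lies in $\cO(U)$, and that its pole order along $D_Y$ is at most
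\[
\lceil r\kappa\rceil-\kappa-1<(r-1)\kappa=\kappa\left(1-\frac{n-2}{n-\frac12}\right).
\]
There are $n$ algebraically independent functions among these $h$. By Lemma \ref{lem:finite}, $R$ is integral over $\cO(U)$. But $\cO(U)$ is normal and has the same fraction field as $R$. Therefore $\cO(U)=R$ and $U\cong\bA^n$.
\end{proof}

\section{Birational boundedness}\label{sec:bdd}

\begin{proof}[Proof of Theorem \ref{main:mrc}]
We may assume that $\epsilon_m(-K_X)>r-\frac12$, and that $X$ is $\bQ$-factorial and terminal. Rationally chain connected klt varieties are rationally connected \cite{HM}. So $X\dashrightarrow Z$ is also the maximal rationally chain connected fibration, and it is a proper morphism over an open subset of $Z$. Let $X_\Bbbk$ be its generic fiber, where $\Bbbk=\bC(Z)$.

Write $|-mK_X|=\cM+\Phi$, where $\Phi$ is the fixed part and $s(\cM)>m(r-\frac12)$. We claim that $(X,\frac1m\Phi+\frac1m\cM)$ is not klt along $X_\Bbbk$. Otherwise there is an effective $\Theta\sim_\bQ-K_X$ such that $(X,\Theta)$ is klt along $X_\Bbbk$. Write $-K_X\sim_\bQ A+G$ with $A$ ample and $G\ge0$. For small $\delta>0$, put $\Theta'=(1-\delta)\Theta+\delta G$. Then $-(K_X+\Theta')$ is ample, and the non-klt locus of $(X,\Theta')$ misses the general fiber.

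By \cite[Theorem 1.2]{HM}, $X$ is rationally chain connected modulo this locus. This is impossible, because $\dim Z>0$ and a very general fiber contains every rational curve that meets it. The claim follows.

Proposition \ref{prop:model} now applies to $X_\Bbbk$ and shows that it is rational over $\Bbbk$. Together with Lemma \ref{lem:atmost}, it also gives $s(\cM)\le mr$. Letting $m$ grow, we obtain $\epsilon_m(-K_X)\le r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bdd}]
Since $-K_X$ is big, $X$ is uniruled. If $X$ is not rationally connected, Theorem \ref{main:mrc} shows first that $r=n-1$, and then that $X$ is birational to $Z\times\bP^{n-1}$.

Assume that $X$ is rationally connected. We may assume $n\ge3$. After taking a terminal modification and running the MMP, $X$ is terminal and has a Mori fiber space structure $X\to Z$. If $Z$ is a point, $X$ belongs to a bounded family by \cite{Bir1}. Otherwise Theorem \ref{thm:Pn}, applied to the general fiber, leaves two possibilities: $Z$ is a curve, or $Z$ is a surface and the general fiber is $\bP^{n-2}$.

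It suffices to show that $X$ is rational or that $\vol(-K_X)$ is bounded in terms of $n$ and $\eta$. Indeed, as $\epsilon_m(-K_X)>1$, we can create isolated lc centers at two general points with an effective divisor $\bQ$-linearly equivalent to $-\gamma K_X$, where $\gamma<2n$. So $|-(2n-1)K_X|$ is birational by \cite[Lemma 2.3.4]{HMX}. A volume bound then gives birational boundedness by \cite[Lemma 2.4.2]{HMX}, as in \cite[Corollary 4.2]{Zhu}.

\medskip\noindent\emph{Case 1: $X$ has a morphism with connected fibers onto a curve.}
The curve is $\bP^1$. A general fiber $F$ has $\epsilon_m(-K_F)>\dim F-\frac12$. By Zhuang's weak boundedness theorem \cite[Theorem 3.6]{Zhu}, $\vol(-K_F)\le M$ for some $M=M(n)$.

Fix a rational $\lambda>0$ with $(1-\lambda)(n-\frac32+\eta)>n-\frac32$, and let $\beta=3/\lambda$. Suppose that $\vol(-K_X)>n\beta M$. Since
\[
\vol(-K_X-\beta F)\ge\vol(-K_X)-n\beta\vol(-K_F)>0,
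\]
there is $\Delta\sim_\bQ-K_X$ with $\Delta\ge\beta F$. Write $|-mK_X|=\cM+\Phi$ with $s(\cM)>m(n-\frac32+\eta)$. Since $\lambda\beta=3>\deg(-K_{\bP^1})$, Lemma \ref{lem:cbf} shows that
\[
\left(X,\ \lambda\Delta+\tfrac{1-\lambda}m\Phi+\tfrac{1-\lambda}m\cM\right)
\]
is not klt on the generic fiber. By Proposition \ref{prop:model}, the generic fiber is rational over $\bC(\bP^1)$. Hence $X$ is rational.

\medskip\noindent\emph{Case 2: $Z$ is a surface.}
Let $Z\to Z'$ be a birational morphism to a normal $\bQ$-factorial projective surface, $A$ a very ample divisor on $Z'$, and $F\cong\bP^{n-2}$ a general fiber of $\pi:X\to Z'$. We claim that every effective $\Delta\sim_\bQ-K_X$ satisfies
\begin{equation}\label{eq:mult}
\mult_F\Delta\le2n\,(-K_{Z'}\cdot A).
\end{equation}

Since $\epsilon_m(-K_X)>(n-1)-\frac12$, \cite[Corollary 5.2]{Zhu} provides an effective $G\sim_\bQ-2K_X$ such that $(X,G)$ is klt along a general fiber. The same holds for $(X,\frac1n\Delta)$, because $\frac1n\Delta$ has degree less than one on a general fiber. By convexity it holds for
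\[
\Theta=\tfrac1{2n}\Delta+\tfrac12\left(1-\tfrac1{2n}\right)G\sim_\bQ-K_X.
\]
Let $C\in|A|$ be a general curve through $\pi(F)$. Then $Y=\pi^{-1}(C)$ is normal, $(Y,\Theta|_Y)$ is klt over the generic point of $C$, and
\[
K_Y+\Theta|_Y\sim_\bQ\pi^*(K_C-K_{Z'}|_C),\qquad\Theta|_Y\ge\tfrac1{2n}(\mult_F\Delta)F.
\]
So \eqref{eq:mult} follows from Lemma \ref{lem:cbf}.

As $-K_X$ is big, some $\Delta$ contains $F$. Taking $Z'=Z$ in \eqref{eq:mult}, we see that $K_Z$ is not pseudo-effective. By Birkar's theorem on the bases of Fano fibrations \cite[Corollary 1.2]{Bir2}, $Z$ is $\delta$-lc for some $\delta=\delta(n)>0$. Now let $Z\to Z'$ be the result of a $K_Z$-MMP.

If $Z'$ fibers over a curve, we are in Case 1. Otherwise $Z'$ is a $\delta$-lc del Pezzo surface. These form a bounded family \cite{Bir1}, so we can choose $A$ such that the right side of \eqref{eq:mult} is at most a constant $\beta=\beta(n)$. No nonzero section of $-mK_X$ vanishes to order greater than $m\beta$ along $F$, and $F$ has trivial normal bundle. Filtering sections by their order along $F$ gives
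\[
\vol(-K_X)\le\binom n2\beta^2(n-1)^{n-2}.\qedhere
\]
\end{proof}

\section{Examples and further questions}\label{sec:example}

We verify the assertions of Example \ref{exa:intro}. In both examples $n\ge2$, $D=(x_0=0)$, and $H$ is the class of $\cO_X(1)$.

\begin{expl}\label{exa:sharp}
Give $x_0,u,v,z$ the weights $1,2,4,3$, and give $y_1,\dots,y_{n-2}$ the weight $2$. Let $q(y)$ be a cubic form, possibly zero, and let
\[
X=(uv=z^2+q(y)-x_0^6)\subseteq\bP(1,2,4,3,2^{n-2}).
\]
Then $X$ is normal, $D$ is reduced, and $-(K_X+D)\sim(2n-1)H$.

Through a general point $x$ pass $n-1$ members of $|2H|$ of the form $u=\alpha x_0^2$ and $y_i=\alpha_ix_0^2$. They cut out an irreducible curve $C$ of degree $6$ in $\bP(1,4,3)$. It is smooth at $x$, and $H\cdot C=\frac12$. Any other curve $C'$ through $x$ meets one of these divisors properly, so $2H\cdot C'\ge\mult_xC'$. Hence $\epsilon(H)=\frac12$ and $\epsilon(-K_X-D)=n-\frac12$.

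The affine hypersurface $U=X\setminus D$ is smooth with trivial canonical class. Its Euler characteristic is that of $(z^2+q(y)=1)\subseteq\bA^{n-1}$. For $q=0$ this is $2$, and for $q=y_1^3$ it is $-1$. So $U\not\cong\bA^n$ in both cases. In the second case $U$ is factorial, because $u$ is prime and $\cO(U)[u^{-1}]=\bC[u^{\pm1},z,y]$.
\end{expl}

\begin{expl}\label{exa:moduli}
Let $q(y_1,\dots,y_n)$ be a form of degree $m$ defining a smooth hypersurface, and let $d\ge3$. Put
\[
X=(x_0v=q(y))\subseteq\bP(1,d^n,md-1).
\]
Then $X\setminus D\cong\bA^n$, the divisor $D$ is a cone over $(q=0)$, and $-(K_X+D)\sim(nd-1)H$. The $n$ divisors $y_i=\alpha_ix_0^d$ through a general point meet in a finite set. Thus $\epsilon(H)\ge\frac1d$ and $\epsilon(-K_X-D)\ge n-\frac1d$.
\end{expl}

The assumption on $K_U$ enters only in the last step of the proof of Theorem \ref{main:affine}.

\begin{que}
Does Theorem \ref{main:affine} hold without assuming that $K_U$ is torsion?
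\end{que}

The varieties of Example \ref{exa:sharp} are still rational. This suggests a logarithmic form of Zhuang's rationality question.

\begin{que}
Let $D\ne0$ be a reduced divisor on a normal projective $n$-fold $X$ over $\Bbbk$, with $\epsilon_m(-K_X-D)>n-1$. Is $X$ rational over $\Bbbk$?
\end{que}

\end{document}
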